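\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{wlemma}{Weight Lemma}
\newtheorem*{llemma}{Linearity Lemma}
\newtheorem*{relemma}{Reality Lemma}
\newtheorem*{swlemma}{Swap Lemma}
\newtheorem*{sclemma}{Small Class Lemma}
\newtheorem*{stlemma}{Structure Lemma}
\newtheorem*{olemma}{Overgroup Lemma}
\newtheorem*{nlemma}{Narrowness Lemma}
\newtheorem*{alemma}{Absorption Lemma}
\newtheorem*{plemma}{Perfection Lemma}
\newtheorem*{nolemma}{Normaliser Lemma}
\newtheorem*{flemma}{Fitting Lemma}
\newtheorem*{llinelemma}{Line Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{fact}{Fact}
\newtheorem*{remarks}{Remarks}
\newtheorem*{problem*}{Problem}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
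\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\NTA}{\mathrm{NTA}_2}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle#1\rangle}

\begin{document}
\title[Strong embedding in odd type]{Strong embedding in groups of finite Morley rank\\ with degenerate sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{groups of finite Morley rank, strongly embedded subgroups, $2$-tori}
\subjclass[2020]{Primary 20F11; Secondary 03C60, 20B22}

\begin{abstract}
A connected group of finite Morley rank and odd type with a strongly embedded subgroup is expected to have Pr\"ufer $2$-rank $1$. We rule out Pr\"ufer rank at least $4$, assuming only that no $2$-torus of rank $2$ acts faithfully on a non-algebraic simple section of that subgroup. In those ranks, and under that assumption, this removes the exceptional case of the Burdges--Cherlin generation theorem for $L^*$-groups.
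\end{abstract}

\maketitle

\begin{center}
\S~\ref{S:intro}. Introduction \quad --- \quad \S~\ref{S:context}. The context \quad --- \quad \S~\ref{S:proof}. The proof
\end{center}

\section{Introduction}\label{S:intro}

Corredor, Deloro and Wiscons \cite{CDW21} determine the least faithful modules of $\Sym(n)$ and $\Alt(n)$ with a dimension function as their only resource. One of their basic tools decomposes a module into weight spaces under a four-group. The questions behind their work are not abelian, however. They concern actions of $\Alt(n)$ on insoluble groups, and the highly generically transitive groups of Borovik and Cherlin \cite{BoCh08}. Behind these stands the Cherlin--Zilber conjecture that infinite simple groups of finite Morley rank are algebraic.

Four-groups are plentiful in all these problems, and one wants a substitute for the weight decomposition: a connected group should be generated by the connected centralisers of the three involutions of a four-group acting on it. This holds for groups without involutions \cite{BBC07}. For groups with involutions the obstruction is a \emph{strongly embedded} subgroup, that is, a proper definable subgroup $M<G$ which contains an involution while $M\cap M^g$ contains none for $g\notin M$.

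Bender \cite{Be71} classified the finite groups with such a subgroup. His proof relies on the solubility of groups of odd order, and no analogue of that theorem is available in finite Morley rank. Simple groups without involutions, called \emph{degenerate}, may exist, and $2$-tori may act on them. The present article treats strong embedding in the presence of such groups and such actions.

\subsection{The result}

A group of finite Morley rank has \emph{odd type} if it contains a non-trivial $2$-torus and no infinite elementary abelian $2$-group. Its \emph{Pr\"ufer rank} is the number of copies of $C_{2^\infty}$ in a maximal $2$-torus. Simple groups that do contain an infinite elementary abelian $2$-group are algebraic \cite{ABC08}.

\begin{maintheorem}
Let $G$ be a connected group of finite Morley rank and odd type, of Pr\"ufer rank at least $4$, with a strongly embedded subgroup $M$. Then $M$ has an infinite, simple, definable section which is not algebraic and on which some $2$-torus of $M$ of Pr\"ufer rank $2$ acts with finite kernel.
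\end{maintheorem}

An \emph{$L^*$-group} is a group whose proper definable simple sections of odd type are algebraic; its degenerate sections are unrestricted. A group satisfies $\NTA$ if no $2$-torus of Pr\"ufer rank $2$ acts faithfully on a degenerate simple definable section. Actions of rank $1$ are allowed.

\begin{corollary*}
Let $G$ be a simple $L^*$-group of odd type satisfying $\NTA$, of Pr\"ufer rank at least $4$. Then $G$ has no strongly embedded subgroup, and $G=\gen{C_G^\circ(v):1\neq v\in V}$ for every four-group $V\leq G$.
\end{corollary*}

\begin{remarks}\leavevmode
\begin{itemize}
\item
Burdges, Cherlin and Jaligot \cite{BCJ07} proved that a minimal connected simple group of odd type with a strongly embedded subgroup has Pr\"ufer rank $1$. Deloro and Jaligot \cite{DJ16} extended this to $N_\circ^\circ$-groups with $M$ soluble. In both results $M^\circ$ is soluble. For $L^*$-groups, Burdges and Cherlin \cite{BC08} reduced generation to strong embedding and left that case open.
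\item
In preprints \cite{BCL}, Burdges and Cherlin announce that a simple $L^*$-group of odd type with $\NTA$ and Pr\"ufer rank at least $3$ is algebraic or has a strongly embedded subgroup. Granting this, \emph{the groups in the Corollary are algebraic}. A non-algebraic simple $L^*$-group with $\NTA$ then has absolutely bounded sectional $2$-rank. So for large $n$ it neither involves $\Alt(n)$ nor acts generically $n$-transitively. Nothing below depends on \cite{BCL}.
\item
The Theorem falls short of the full analogue of Bender's theorem. It says nothing in Pr\"ufer rank $2$ or $3$, and it does not exclude the section that it produces.
\end{itemize}
\end{remarks}

\subsection{Lingering questions}

The bound $4$ enters through two rank estimates, in the Absorption Lemma and in the Line Lemma, and through a count of reflections. Both estimates fail in Pr\"ufer rank $3$.

\begin{problem*}
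Prove the Theorem in Pr\"ufer ranks $2$ and $3$.
\end{problem*}

The Small Class Lemma of \S~\ref{s:small} needs no hypothesis on sections. What we lack in general is a supply of elements to which it applies.

\begin{problem*}
Bound the Pr\"ufer rank of a connected group with a strongly embedded subgroup, with no hypothesis on sections.
\end{problem*}

\section{The context}\label{S:context}

We collect the results we quote (\S~\ref{s:facts}), discuss coprime action (\S~\ref{s:coprime}), and describe the action on the cosets of a strongly embedded subgroup (\S~\ref{s:points}).

All groups and fields have finite Morley rank. We write $d(X)$ for the definable hull of $X$, $\sigma(H)$ for the soluble radical, and $H^\infty$ for the last term of the derived series. A \emph{chief factor} of a connected group is a minimal infinite quotient of connected definable normal subgroups. Zilber's indecomposability theorem is used without mention. Unreferenced statements are in \cite{BN94} or \cite{ABC08}.

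\subsection{Standard facts}\label{s:facts}

\begin{fact}\label{f:torsion}
The group $d(g)$ is divisible-by-finite. Torsion lifts from definable quotients. A group without involutions is uniquely $2$-divisible and so are its definable sections; $2$-subgroups and $2$-tori lift modulo such a group. If $u,v$ are involutions, then either $d(uv)$ contains an involution, which commutes with both, or $u^z=v$ for the square root $z$ of $uv$ in $d(uv)$.
\end{fact}

A \emph{decent torus} is the hull of a divisible abelian torsion group.

\begin{fact}[{\cite{Ch05}; \cite[Theorems 1 and 3]{BC09}}]\label{f:tori}
Maximal decent tori are conjugate, and so are maximal $2$-tori. A connected group normalising a decent torus centralises it. In a connected group with no infinite $p$-subgroup of bounded exponent, every $p$-element lies in a $p$-torus. The hull of a generic element of a connected group contains a maximal decent torus.
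\end{fact}

In particular, \emph{a connected group of odd type is not generically covered by a definable family of subgroups without involutions.}

We use $U_p(H)$ for the subgroup generated by the connected nilpotent $p$-subgroups of bounded exponent, and Burdges's analogues $U_{0,\rho}(H)$. Nilpotent $U_{0,\rho}$-groups are divisible, and their definable quotients are $U_{0,\rho}$-groups. The additive group of a field of characteristic $0$ is a $U_{0,\rho}$-group only if the field has rank $\rho$.

\begin{fact}[{\cite{Bu06,Fr06}}]\label{f:nilpotent}
If $H$ is connected and soluble, then $H'$ and $U_p(H)$ are nilpotent. A connected nilpotent group $Z$ is the central product of a decent torus, the groups $U_p(Z)$, and the groups $U_{0,\rho}(Z)$. If a connected group $H$ acts definably on $Z$, then every connected definable subgroup of $[U_{0,\rho}(Z),H]$ is a $U_{0,\rho}$-group.
\end{fact}

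\begin{fact}[{\cite[Theorem 3.8]{Po87}; \cite{LW93,Wa01}}]\label{f:fields}
Let an infinite connected group $H$ act definably, faithfully and irreducibly on a connected abelian group $U$. If $U$ is torsion-free, or $H$ has an infinite definable abelian normal subgroup, then $U$ is a finite-dimensional vector space over a definable algebraically closed field $F$, and $H$ acts linearly. In characteristic $0$, definable subgroups of $F^n$ are subspaces. In positive characteristic, infinite definable subgroups of $F^\times$ have non-trivial torsion.
\end{fact}

\begin{fact}[{\cite[Theorems 1 and 3]{Po01}; \cite{Mu04}}]\label{f:linear}
Let $K\leq\GL_n(F)$ be infinite, simple, definable and not algebraic. Then $F$ has characteristic $0$, all elements of $K$ are semisimple, and the Borel subgroups of $K$ are abelian and conjugate.
\end{fact}

\begin{fact}[{\cite{Be71}}]\label{f:bender}
Consider a finite transitive permutation group which contains a four-group and in which every involution fixes exactly one point. Its involutions generate $\SL_2(q)$, $\mathrm{Sz}(q)$ or $\mathrm{PSU}_3(q)$, with $q$ a power of $2$, in the natural doubly transitive action.
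\end{fact}

\subsection{Coprime action}\label{s:coprime}

Part (ii) below is the Brauer--Wielandt formula; compare \cite{BBC07}, and \cite{CDW21} for modules.

\begin{wlemma}
Let $A$ be a finite abelian $2$-group or a $2$-torus, acting on a group $H$ without involutions.
\begin{enumerate}[label=(\roman*)]
\item
$C_H(A)$ covers $C_{H/H_0}(A)$ for each $A$-invariant definable $H_0\trianglelefteq H$. Hence, for $H$ connected, $H=C_H(A)[H,A]$ and $[H,A,A]=[H,A]$.
\item
Suppose $A$ is elementary abelian. For each non-trivial character $\chi$ put $m_\chi=\rk C_H(\ker\chi)-\rk C_H(A)$. Then for $A_0\leq A$,
\[\rk C_H(A_0)=\rk C_H(A)+\sum_{\chi(A_0)=1}m_\chi.\]
\item
If $A$ is a four-group acting non-trivially, some $h\neq1$ in $H$ is centralised by one involution of $A$ and inverted by another.
\end{enumerate}
\end{wlemma}

\begin{proof}
For an involution $u$, all involutions of $uH_0$ are $H_0$-conjugate. This gives (i) when $A=\gen u$. Induction and the chain condition on centralisers give the general case.

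Let $A=\{1,i,j,k\}$. For $i'\in i^H$, the group $d(i'j)$ contains a unique involution $k'$. It lies in $kH$ and commutes with $i'$ and $j$. Conversely, an involution of $kH$ commuting with $i'$ and $j$ is $k'$. So $i^H$ maps onto $k^{C_H(j)}$, with fibres conjugate to $i^{C_H(k)}$. Therefore
\[\rk H+2\rk C_H(A)=\rk C_H(i)+\rk C_H(j)+\rk C_H(k).\]
Induction on $|A|$, applied to the centralisers in this formula, gives (ii). The fibration also shows that $i$ acts trivially if $C_H(j)=C_H(k)=C_H(A)$. So if $A$ acts non-trivially, one of its involutions acts non-trivially on the centraliser of another, which gives (iii).
\end{proof}

The next argument goes back to Delahan and Nesin; we follow its use in \cite{BB08}.

\begin{llemma}
Let $K\leq\GL_n(F)$ be infinite, simple, definable and without involutions. Then every $2$-torus $T\leq\GL_n(F)$ normalising $K$ centralises it.
\end{llemma}

\begin{proof}
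Otherwise some element of $T$ induces an automorphism $u$ of order $2$, which inverts some $k\neq1$. By Facts~\ref{f:tori} and~\ref{f:linear}, a non-trivial power $h$ of $k$ lies in a Borel subgroup $B$. By a Frattini argument, some $K$-conjugate of $T$ normalises $B$. It then normalises the Zariski closure of $B$, an algebraic torus, and being divisible it centralises that torus. So in $K\gen u$ the element $h$ is inverted by $u$ and centralised by an involution $u'\in uK$. But $u$ and $u'$ are conjugate under $d(uu')$, which normalises $\{h,h^{-1}\}$. This is absurd.
\end{proof}

\subsection{Points and swaps}\label{s:points}

Let $G$ be connected with a strongly embedded subgroup $M$, and let $\Omega$ be the set of right cosets of $M$. Every involution of $G$ fixes exactly one point of $\Omega$ \cite[Theorem 10.19]{BN94}.

\begin{notation}
For $x\neq y$ in $\Omega$:
\begin{itemize}
\item $I_x$ is the set of involutions fixing $x$, and $\iota=\rk I_x$;
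\item $S_{xy}$ is the set of involutions swapping $x$ and $y$;
\item $(x,y)$ is a \emph{maximal pair} if $G_{xy}$ has maximal rank among two-point stabilisers.
\end{itemize}
If $B\trianglelefteq M$, then $B_x$ denotes its conjugate in $G_x$.
\end{notation}

A group $G_{xy}$ has no involutions, and $C_G(u)\leq G_x$ for $u\in I_x$. So by Fact~\ref{f:torsion}:
\begin{equation}\tag{$*$}
\text{involutions $u,v$ with distinct fixed points are conjugate under $d(uv)$.}
\end{equation}

The next two lemmas adapt Bender's elementary observations.

\begin{relemma}
Suppose $h^2\neq1$, and $h$ is centralised by an involution $u$ and inverted by an involution $v$. Then $u$ and $v$ have the same fixed point, and $C_G(h)$ fixes it.
\end{relemma}

\begin{proof}
For $g\in C_G(h)$, the involutions $u^g$ and $v$ are not conjugate in the normaliser of $\{h,h^{-1}\}$. Apply $(*)$.
\end{proof}

\begin{swlemma}
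Let $x\neq y$ and $u\in I_x$.
\begin{enumerate}[label=(\roman*)]
\item The map $w\mapsto u^w$ is a bijection from $S_{xy}$ to $I_y$.
\item $G_{xy}$ is transitive on each of $I_x$, $I_y$ and $S_{xy}$.
\item $C_G(u)$ is connected.
\item $\rk G_{y,y^u}=\rk G_{xy}$.
\end{enumerate}
\end{swlemma}

\begin{proof}
(i) For $v\in I_y$, let $z$ be the square root of $uv$ in $d(uv)$. Then $w=uz$ is an involution with $u^w=v$. If $w'$ is another, then $ww'\in G_{xy}$ is centralised by $u$ and inverted by $w$. It is trivial by the Reality Lemma.

(ii) If $w,w'\in S_{xy}$, then $ww'\in G_{xy}$ sends $u^w$ to $u^{w'}$, and its square root conjugates $w$ to $w'$.

(iii) By (i), each $g\notin G_x$ is uniquely $cw$ with $c\in C_G(u)$ and $w$ an involution outside $G_x$. Since $G\setminus G_x$ has degree $1$, so has $C_G(u)$.

(iv) The centraliser of $u$ in either group is $C_G(u)\cap G_y$. By (ii) the orbits of $u$ are $I_x$ and $S_{y,y^u}$, and both have rank $\iota$.
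\end{proof}

\section{The proof}\label{S:proof}

The main new tool is the Small Class Lemma (\S~\ref{s:small}), which forces elements of $M$ with few conjugates to fix a second point. In a minimal counterexample (\S~\ref{s:minimal}), it applies to the insoluble part of $M$ moved by involutions, and eliminates that part (\S~\ref{s:narrow}). What is left is nilpotent. The Normaliser Lemma (\S~\ref{s:normaliser}) then leads to a proper subgroup of $G$ which contains a large $2$-subgroup of $M$ but is not in $M$ (\S~\ref{s:fitting}). This subgroup induces $\SL_2(q)$ on a finite set of points, and a computation with its modules (\S~\ref{s:line}) gives the contradiction.

\subsection{Small classes}\label{s:small}

Here $G$ is any connected group with a strongly embedded subgroup. Let $\kappa\leq\iota$ be the rank of the set of involutions commuting with a given involution.

\begin{sclemma}
Let $(x,y)$ be a maximal pair, $Y=G_{xy}$ and $a\in G_x$. If $2\rk a^Y<\kappa$, then $a$ fixes $y$.
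\end{sclemma}

\begin{proof}
Let $\mu=\rk a^Y$ and suppose $y'=y^a\neq y$. Choose $w\in S_{xy}$ and put
\[Y_1=C_Y(a)\cap C_Y(a)^w,\qquad t=w^aw.\]
Then $t$ centralises $Y_1$ and sends $y'$ to $y$. Also $Y_1$ fixes $y'$ and has corank at most $2\mu$ in $Y$. By maximality, it has corank at most $2\mu$ in $G_{yy'}$.

The set $S_{yy'}$ has rank $\iota$ and lies in one coset of $G_{yy'}$. So it meets some right coset of $Y_1$ in a set $\Sigma$ of rank at least $\iota-2\mu>0$. Fix $w'\in\Sigma$. Every element of $K=\Sigma w'\subseteq Y_1$ is inverted by $w'$, hence by $g=w't$. But $g$ fixes $y$. Lifting torsion in $d(g)$, we find a $2$-element $u\in G_y$ which inverts every element of $K$.

If $u$ had order at least $4$, the involution of $\gen u$ would fix $y$ and centralise $K$. This contradicts the Reality Lemma, since $w'$ does not fix $y$. So $u\in I_y$, and $\Phi=Ku$ is a subset of $I_y$ of rank at least $\iota-2\mu$.

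The commuting pairs in $\Phi\times I_y$ form a set of rank at least $\iota-2\mu+\kappa>\iota$. Hence some $v\in I_y$ commutes with two distinct elements $u',u''$ of $\Phi$. The element $h=u'u''$ lies in $Y_1\setminus\{1\}$, is centralised by $v$, and is inverted by $u'$. By the Reality Lemma, $a\in C_G(h)$ fixes $y$, a contradiction.
\end{proof}

\subsection{A minimal counterexample}\label{s:minimal}

Fix $r\geq4$. \emph{From now on $G$ is a counterexample to the Theorem of Pr\"ufer rank $r$ and of least Morley rank.} The kernel of the action on $\Omega$ has no involutions, so we may factor it out. Then every non-trivial subgroup fixing a point has a proper normaliser.

\begin{notation}
Let $x$ be the point with $G_x=M$.
\begin{itemize}
\item $T$ is a maximal $2$-torus of $M$, and $E\simeq C_2^r$ is generated by its involutions.
\item $O$ is the largest connected definable normal subgroup of $M$ without involutions.
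\item $N=[O,T]$ and $N_E=[O,E]$.
\end{itemize}
\end{notation}

By assumption, a non-algebraic simple section of $M$ normalised by $T$ is centralised by a subtorus of corank at most $1$. The involutions of $M$ are conjugate in $M$. By conjugacy of maximal $2$-tori in their centralisers, $N_M(T)$ is transitive on the involutions of $E$. It is therefore transitive on the hyperplanes of $E$ too.

\begin{stlemma}
The image of $T$ is central in $M^\circ/O$.
\end{stlemma}

\begin{proof}
Let $H$ be minimal among connected definable normal subgroups of $M$ containing an involution. Then $(T\cap H)^\circ$ is non-trivial and $N_M(T)$-invariant, so $T\leq H$. The image $\bar H$ is a minimal connected normal subgroup of $M/O$. If it is abelian, $\bar T$ is normal and we are done.

Otherwise $\bar H$ is a central product of $s$ quasisimple groups permuted transitively by $M$, and $\bar T$ is a product of $s$ tori of rank $r/s$. Every involution of $\bar T$ lies in one of these, so $s(2^{r/s}-1)\geq2^r-1$ and $s=1$. Now $T$ acts on $K=\bar H/Z(\bar H)$ with finite kernel. So $K$ is algebraic, of Lie rank $r$ and characteristic not $2$.

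A reflection $\rho$ of the Weyl group determines the rank $1$ torus $[\bar T,\rho]$, and hence an involution of $\bar T$. Automorphisms of $K$ preserve root lengths. Transitivity on involutions therefore gives at least $2^r-1$ reflections of one length. But there are $r(r+1)/2$ in type $A_r$, at most $r(r-1)$ in types $B_r,C_r,D_r,F_4$, and $36$, $63$, $120$ in types $E_6,E_7,E_8$. For $r\geq4$ this is too few.
\end{proof}

We record the consequences.
\begin{itemize}
\item
$M^\circ=O\,C_{M^\circ}(T)$. The groups $N_E\leq N$ are normal in $M$. The quotient $M^\circ/N$ is centralised by $T$, and $M^\circ/N_E$ by $E$.
\item
By Fact~\ref{f:tori}, the $2$-elements of $M^\circ/O$ lie in $\bar T$. Two involutions of $M$ are $M^\circ$-conjugate exactly when they agree modulo $O$, and then they are $N_E$-conjugate.
\item
Centralisers of involutions are connected. So $W=M/M^\circ$ acts regularly on the $2^r-1$ classes of involutions of $M^\circ$. In particular $|W|$ is odd, and $2$-subgroups of $M$ embed in $T$.
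\item
The numbers $m_\chi$ for the action of $E$ on $O$ have a common value $m$. The Weight Lemma gives
\[\iota=2^{r-1}m,\qquad \kappa\geq2^{r-2}m\geq4m.\]
If $E_0<E$ is a hyperplane and $u\in E\setminus E_0$, the involutions of $uO$ centralising $E_0$ form a set of rank $m$.
\end{itemize}

\begin{olemma}
Let $L<G$ be a proper definable subgroup which contains $E$ and does not fix $x$. Then $L^\circ$ has no involutions and fixes $x$. In particular, every proper definable subgroup containing $T$ lies in $M$.
\end{olemma}

\begin{proof}
By $(*)$ all involutions of $L$ are conjugate in $L$. Suppose $L^\circ$ has one. Then $E\leq L^\circ$, and $L^\circ$ does not fix $x$, since otherwise its normaliser would. So $L^\circ\cap M$ is strongly embedded in $L^\circ$. Each involution of $E$ lies in a $2$-torus of $L^\circ\cap M$, and the images of these tori modulo $O$ generate $\bar T$. Hence $L^\circ$ has Pr\"ufer rank $r$, against minimality.

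So $L^\circ$ has no involutions. A four-group in $E$ and its involutions have the same centralisers in $L^\circ$ as in $L^\circ\cap M$. By the Weight Lemma these two groups have the same rank.
\end{proof}

\subsection{Narrow subgroups}\label{s:narrow}

\begin{definition*}
A connected definable normal subgroup of $M^\circ$ is \emph{narrow} if it is centralised by a subtorus of $T$ of corank $1$. Let $P$ be the product of the perfect narrow subgroups contained in $N$, and $P_E$ the normal closure of $[P,E]$ in $M$.
\end{definition*}

Both $P$ and $P_E$ are connected, definable and normal in $M$.

\begin{nlemma}
$N/P$ is soluble, and $N_E^\infty\leq P_E$.
\end{nlemma}

\begin{proof}
Suppose $N/P$ is insoluble. Let $X$ be a connected definable normal subgroup of $M^\circ$ with $P\leq X\leq N$, minimal subject to $\bar X=X/P$ being insoluble. Then $\bar X$ is perfect and $K=\bar X/\sigma(\bar X)$ is simple. Every proper definable normal subgroup of $\bar X$ lies in $\sigma(\bar X)$. As $N$ does not centralise $K$, neither does $T$. As $K$ has no involutions, $S=C_T(K)^\circ$ has corank $1$.

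\begin{claim}
$S$ centralises $\bar X$.
\end{claim}
\begin{proofclaim}
The group $Z=[\bar X,S]=[Z,S]$ is soluble, hence nilpotent by Fact~\ref{f:nilpotent}. Let $U$ be an infinite irreducible section of $Z/Z'$ under $\bar X\rtimes d(T)$. The torus $S$ acts on $U$ non-trivially and centrally, so the action is linear by Fact~\ref{f:fields}.

Suppose the image $X_U$ of $\bar X$ is non-trivial. The group $\sigma(X_U)^\circ$ is soluble and completely reducible, hence diagonalisable, hence central in $X_U$. Since $X_U$ is perfect, $X_U/Z(X_U)=K$. Conjugation on the linear span of $X_U$ now represents $K$ faithfully, with $T$ acting by linear maps. This contradicts the Linearity Lemma.

So $\bar X$ acts trivially on each such $U$. Being perfect, it centralises $Z/Z'$ and then $Z$. The three subgroups lemma gives $[\bar X,S]=1$.
\end{proofclaim}

Write $P=P_0P_1$, where $P_0$ is centralised by $S$ and $P_1$ is a finite product of narrow groups $Q$, each centralised by a corank $1$ subtorus $S'\neq S$. Such an $S'$ does not centralise $K$, and $[X,S']$ centralises $Q$. So $C_X(Q)$ covers $\bar X$. Taking iterated commutators, $X_1=(C_X^\circ(P_1))^\infty$ covers $\bar X$ as well.

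By the Claim, $[X_1,S]=[X_1,S,S]\leq[P,S]\leq P_1$, and $X_1$ centralises $P_1$. The three subgroups lemma gives $[X_1,S]=1$. So $X_1$ is perfect and narrow, and $X_1\leq P$, a contradiction.

Finally $E$ centralises $P/P_E$, hence so does $N_E$. Thus $N_EP_E/P_E$ is central-by-soluble.
\end{proof}\setcounter{claim}{0}

\begin{alemma}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $P_E$ fixes every $y$ such that $(x,y)$ is a maximal pair.
\item If $N_E$ is nilpotent and non-trivial, then some $u\in E$ inverts infinitely many elements of $N_E$ that fix every such $y$.
\end{enumerate}
\end{alemma}

\begin{proof}
Call $a\in O\setminus\{1\}$ \emph{small} if it is inverted by an involution of $M$ and $\rk a^{M^\circ}\leq2m$. Let $a$ be small and $Y=G_{xy}$. The $Y^\circ$-orbits of $a$ and $a^{-1}$ are distinct, because $Y$ has no involutions. They have the same rank and lie in the set $a^{M^\circ}$, of degree $1$. So $\rk a^Y<2m$ and $2\rk a^Y<\kappa$. By the Small Class Lemma, \emph{small elements fix $y$}.

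(i) The group $P_E$ is generated by conjugates of elements $a=u^gu$, with $u\in E$ and $g$ in a narrow subgroup $Q\leq N$. Let $E_0$ be a hyperplane of $E$ centralising $Q$; we may assume $a\neq1$, so $u\notin E_0$. We have $M^\circ=[O,E_0]\,C_{M^\circ}(E_0)$, and the first factor centralises $Q$. So each $M^\circ$-conjugate of $a$ is a product of two involutions of $uO$ centralising $E_0$. Hence $a$ is small.

(ii) Let $R$ be the last term of the lower central series of $N_E$ not centralised by $E$. The next term $R_1$ is centralised by $E$, hence central in $N_E$. By the Weight Lemma there are a hyperplane $E_0$ and $u\in E\setminus E_0$ such that infinitely many $a\in R$ are centralised by $E_0$ and inverted by $u$.

The $C_{M^\circ}(E)$-class of such an $a$ consists of elements of the same kind, so it has rank at most $m$. The map $n\mapsto[a,n]$ is a homomorphism from $N_E$ to $R_1$. Its kernel is $E$-invariant, and the quotient of $N_E$ by this kernel is centralised by $E_0$ and inverted by $u$. So the $N_E$-class of $a$ has rank at most $m$. As $M^\circ=C_{M^\circ}(E)N_E$, the element $a$ is small if $a\neq 1$.
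\end{proof}

\begin{plemma}
Let $B\neq1$ be a perfect, connected, definable normal subgroup of $M$ with $N_EB/B$ soluble, and let $y\neq x$. Then there are $p,q\in\{x\}\cup y^E$ such that $B_p$ does not fix $q$.
\end{plemma}

\begin{proof}
Otherwise these groups $B_p$ normalise one another. Their product $H$ is an $E$-invariant subgroup of $M^\circ$, and $[H,E]\leq N_E$. So $E$ centralises $H/B_x$ modulo a soluble normal subgroup. Let $z=y^e$ with $1\neq e\in E$. The perfect normal subgroups $B_y$ and $B_z$ then have the same image in $H/B_x$, whence $B_y\leq B_xB_z$.

Let $X\leq B_y$ be minimal among insoluble connected definable normal subgroups of $G_y^\circ$. It is perfect and $X/\sigma(X)$ is simple. From $X=X'\leq[X,B_x][X,B_z]$ we get $X=[X,B_p]\trianglelefteq B_p$ for some $p\in\{x,z\}$.

The image of $X$ is one of the finitely many simple normal subgroups of $B_p/\sigma(B_p)$, and $X=(X\sigma(B_p))^\infty$. So $G_p^\circ$ normalises $X$. The proper subgroup $N_G(X)$ now contains both $G_y^\circ$ and $G_p^\circ$, against the Overgroup Lemma.
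\end{proof}

\subsection{Normalisers of two-point stabilisers}\label{s:normaliser}

\begin{nolemma}
We have $m>0$. If $(x,y)$ is a maximal pair and $Y=G_{xy}$, then $N_G^\circ(Y^\circ)=Y^\circ$.
\end{nolemma}

\begin{proof}
A \emph{class over} a point $p$ is a $G_p^\circ$-class $\tilde p$ of involutions fixing $p$. The set of all classes is the coset space of $M^\circ$. So $W$ acts on it, commuting with $G$ and regularly on the classes over each point. Fix $\alpha\in W\setminus\{1\}$.

For classes over distinct points $p,q$, let $S(\tilde p,\tilde q)$ be the set of involutions swapping them. By the Swap Lemma, this set has rank $\iota$ and degree $1$, and the orbits of $G_{pq}^\circ$ on it have rank $\iota$. So it is one orbit, and lies in one coset of $G_{pq}^\circ$. Choose $w\in S(\tilde p,\tilde q)$ and $w_1\in S(\alpha\tilde p,\tilde q)$, and put
\[k=k(\tilde p,\tilde q)=ww_1\in G_{pq}.\]
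This is well defined modulo $G_{pq}^\circ$, and is inverted by $w$. It sends $\tilde p$ to $\alpha\tilde p$, while $k^{-1}$ sends $\tilde q$ to $\alpha\tilde q$. Since $\alpha$ commutes with $G$:
\begin{equation}\tag{$\dagger$}
\text{if $k$ sends $\tilde p'$ to $\alpha\tilde p'$ with $p'\neq p$, then $k$ normalises $S(\tilde p,\tilde p')$.}
\end{equation}
The same holds for $k^{-1}$ and $\tilde q$.

\begin{claim}
$m>0$.
\end{claim}
\begin{proofclaim}
Suppose $m=0$. Then $I_p\cup\{1\}$ is a conjugate $E_p$ of $E$, normal in $G_p$, and each $S(\tilde p,\tilde q)$ is a singleton. In the situation of $(\dagger)$, an involution centralises $k$. By the Reality Lemma, $k$ fixes the fixed point $z$ of $w$, so $k^{-2}=[k,w]\in E_z$. This is impossible, as $k\neq 1$ and $G_{pq}$ has no involutions.

Thus $k$ determines $p$ and $q$, and the elements $k$ form a set of rank $2n$, where $n=\rk\Omega$. Let $f$ be the rank of the stabiliser of a generic pair, so that $\rk G\leq2n+f$. If $f=0$, the two-point stabilisers cover $G$ generically.

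Suppose $f>0$. Each $h\in G_{pq}^\circ\setminus\{1\}$ centralises $E_p$ and $E_q$. By $(*)$, the group $C_G(h)$ is transitive on the points $z$ with $E_z\leq C_G(h)$. By the Overgroup Lemma, $C_G^\circ(h)$ fixes them, so they are finite in number. Hence the two-point stabilisers cover a set of rank at least $2n+f$, which is again generic. Either way we contradict Fact~\ref{f:tori}.
\end{proofclaim}

Now $H=Y^\circ$ is non-trivial, since $Y$ is transitive on $I_x$. Let $L=N_G(H)$ and let $\Delta$ be the set of fixed points of $H$. For distinct $p,q\in\Delta$, maximality gives $G_{pq}^\circ=H$. So $L$ contains $G_{pq}$ and $S_{pq}$, and is transitive on $\Delta$. It suffices to prove the following.

\begin{claim}
$\Delta$ is finite.
\end{claim}
\begin{proofclaim}
Suppose not. If $L$ contained one involution of $I_p$ with $p\in\Delta$, it would contain all of $I_p$, and $\Delta$ would be finite by the Overgroup Lemma. So the stabilisers $L_p$ have no involutions.

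Let $\Delta_0$ be an orbit of $L^\circ$ on $\Delta$, of rank $\delta>0$. For distinct $p,q\in\Delta_0$, the set $S_{pq}$ lies in $L_pL^\circ$, and $L_pL^\circ/L^\circ$ has odd order. Hence $S_{pq}\subseteq L^\circ$. So $L^\circ/H$ has odd type and contains the cosets $k(\tilde p,\tilde q)H$. These are non-trivial and lie in the finite groups $G_{pq}/H$ of odd order.

Suppose $(\dagger)$ occurs with $p'\in\Delta$. Then every $w'\in S(\tilde p,\tilde p')$ centralises $kH$, while $w$ inverts it. These involutions $w'$ are not conjugate to $w$ in the normaliser of $\{kH,k^{-1}H\}$. By $(*)$ they all fix the fixed point $z$ of $w$. As $H$ permutes them, $z\in\Delta$. Then $L_z$ contains $w$, a contradiction.

So $kH$ determines $p$, and likewise $q$. These cosets form a set of rank $2\delta$. But $\rk L^\circ/H\leq2\delta$, because two-point stabilisers in $L^\circ/H$ are finite. This contradicts Fact~\ref{f:tori}.
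\end{proofclaim}
This completes the proof of the Normaliser Lemma.
\end{proof}\setcounter{claim}{0}

\subsection{The nilpotent part}\label{s:fitting}

Let $\Theta=T$ if $P=1$, and $\Theta=E$ otherwise.

\begin{flemma}
Suppose $N_E$ is soluble, and let $(x,y)$ be a maximal pair. Then some proper definable subgroup of $G$ contains an $M$-conjugate of $\Theta$ and an element sending $x$ to $y$.
\end{flemma}

\begin{proof}
Put $Y=G_{xy}$ and $Z=[O,\Theta]$. This group is non-trivial as $m>0$, and soluble by hypothesis or by the Narrowness Lemma. Since $Z\leq(Z\,d(T))'$, it is nilpotent. Also $M^\circ=Z\,C_{M^\circ}(\Theta)$.

By Fact~\ref{f:nilpotent}, $Z$ is the central product of the groups $[U_p(Z),\Theta]$ and $[U_{0,\rho}(Z),\Theta]$, which are normal in $M$. We choose one of them.
\begin{itemize}
\item \emph{Modular case.} Some $[U_p(Z),\Theta]$ is non-trivial. Let $R$ be such a group.
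\item \emph{Divisible case.} Otherwise, let $R=[U_{0,\rho}(Z),\Theta]\neq1$ with $\rho$ least.
\end{itemize}
Let $\bar R=RP_E/P_E$. Since $R=[R,\Theta]$, the group $\Theta$ has no non-trivial fixed points on $\bar R/\bar R'$.

\begin{claim}\label{c:linear}
Each chief factor of $M^\circ$ in $\bar R/\bar R'$ is a vector space over a definable field, with $M^\circ$ acting linearly. In the divisible case this holds for each chief factor in $[U_{0,\rho'}(Z),\Theta]$ not centralised by $\Theta$, and the field has characteristic $0$ and rank $\rho'$.
\end{claim}
\begin{proofclaim}
In the divisible case such a factor is divisible. It is not a decent torus, hence is torsion-free. Apply Facts~\ref{f:fields} and~\ref{f:nilpotent}.

In the modular case, $P$ centralises $\bar R$: either $P=1$, or $R\leq N_E$, which centralises $P/P_E$. So $N$ acts on the factor through a soluble group. If this action is trivial, then $d(T)$ acts centrally and non-trivially. Either way Fact~\ref{f:fields} applies.
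\end{proofclaim}

\begin{claim}[fixed points]\label{c:fixed}
In the divisible case, let $R_0$ be $1$ or $R$, and let $A\leq M^\circ$ be connected, definable and nilpotent. Suppose $A$ has no definable quotient isomorphic to $(F,+)$, for $F$ the field of any chief factor in $Z/R_0$ not centralised by $\Theta$. Then $A\leq R_0\,C_{M^\circ}(\Theta^g)$ for some $g\in Z$.
\end{claim}
\begin{proofclaim}
Write $C=C_{M^\circ}(\Theta)$ and descend a chief series $(Z_i)$ from $Z$ to $R_0$. Suppose, after conjugation, that $A\leq Z_iC$. If $\Theta$ centralises $U=Z_i/Z_{i+1}$, then $Z_iC=Z_{i+1}C$.

Otherwise $C_U(\Theta)=0$, and $Z_iC$ acts on the cosets of $Z_{i+1}C$ as a group of affine maps of $U$. The Zariski closure of the image of $A$ is the product of a torus and a unipotent group. The projection of $A$ to the second factor is trivial, since otherwise it would map onto $(F,+)$. A torus fixes a point of an affine space. So $A$ is conjugate into $Z_{i+1}C$.
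\end{proofclaim}

\begin{claim}
If $Y^\circ$ acts unipotently on each chief factor in $\bar R/\bar R'$, we are done.
\end{claim}
\begin{proofclaim}
Here $Y^\circ$ acts nilpotently on $\bar R/\bar R'$, hence on $\bar R$. The iterated commutators $[R,Y^\circ,\dots,Y^\circ]$ are connected and eventually lie in $P_E$, which is in $Y^\circ$ by the Absorption Lemma. If one of them lies in $Y^\circ$, the previous one normalises $Y^\circ$. By the Normaliser Lemma, $R\leq Y^\circ$.

So $D=R_xR_y$ is a non-trivial subgroup of $Y$, normalised by $S_{xy}$. We show that a conjugate of $\Theta$ normalises $D$; then $N_G(D)$ is as required.

In the divisible case, apply Claim~\ref{c:fixed} to $A=R_y$ and $R_0=R_x$. This is possible because the fields in question have rank greater than $\rho$. In the modular case, $ZR_y$ is connected, soluble and $\Theta$-invariant, and $D\leq U=U_p(ZR_y)$. Now $[U,\Theta]\leq U_p(Z)$, so $[U,\Theta]=[U,\Theta,\Theta]\leq R_x$.
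\end{proofclaim}

\begin{claim}
Otherwise, some $c\in Y\setminus\{1\}$ centralises a conjugate of $\Theta$ in each of $G_x$ and $G_y$.
\end{claim}
\begin{proofclaim}
The conclusion is first-order, using $d(\Theta)$, so we may work in a saturated extension. Let $F$ be the field of a factor on which $Y^\circ$ is not unipotent. By connectedness, the elements of $Y^\circ$ have infinitely many eigenvalues there. So some $h\in Y^\circ$ has an eigenvalue of infinite order. This gives a non-trivial definable homomorphism $\varphi\colon d(h)^\circ\to F^\times$.

In the modular case its image has torsion, by Fact~\ref{f:fields}. So the divisible group $d(h)^\circ$ contains a non-trivial decent torus. By Fact~\ref{f:tori}, this centralises a conjugate of $T$ in each of $G_x$ and $G_y$.

In the divisible case, let $A\leq d(h)^\circ$ be a minimal connected definable subgroup with $\varphi(A)\neq1$. Suppose $A/A_0\simeq(F',+)$, with $F'$ of characteristic $0$ and rank at least $\rho=\rk F$. By minimality $A_0^\circ\leq\ker\varphi$. As $(F',+)$ has no proper non-trivial definable subgroup, $A_0^\circ$ has finite index in $A\cap\ker\varphi$. Comparing ranks, $\varphi(A)=F^\times$. But $F^\times$ has infinite torsion and $A/A_0^\circ$ has not, a contradiction. So Claim~\ref{c:fixed} applies to $A$ with $R_0=1$, both in $G_x$ and in $G_y$.
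\end{proofclaim}
In this last case $C_G(c)$ is as required, by $(*)$.
\end{proof}\setcounter{claim}{0}

\subsection{A finite projective line}\label{s:line}

\begin{llinelemma}
Suppose $N_E$ is nilpotent. Let $(x,y)$ be a maximal pair, and suppose a proper definable subgroup $L$ contains $E$ and sends $x$ to $y$. Then $L$ is doubly transitive on $x^L=\{x\}\cup y^E$, and $P$ fixes $y$.
\end{llinelemma}

\begin{proof}
By the Overgroup Lemma, $\Lambda=x^L$ is finite. The $2$-subgroups of $G$ embed in $T$. So by Fact~\ref{f:bender}, the involutions of $L$ induce $\SL_2(q)$ on $\Lambda$, acting as on the projective line, with $q=2^r$. This proves the first assertion, and shows that all pairs in $\Lambda$ are maximal.

We now replace $L$ by the setwise stabiliser of $\Lambda$. Let $L_0$ be the pointwise stabiliser and $L_1$ the subgroup generated by the involutions of $L$. By the Swap Lemma, these involutions are conjugate under $L_1$. Put
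\[J=\prod_{p\in\Lambda}\bigl(L_0\cap(N_E)_p\bigr),\]
a nilpotent definable normal subgroup of $L$.

\begin{claim}
$L_0\leq M^\circ$, the group $B=L_1J/J$ is $\SL_2(q)$, and $E$ does not centralise $J^\circ$.
\end{claim}
\begin{proofclaim}
For $g\in L_0$ and $u\in E$, the element $u^gu$ lies in $L_0$, which has no involutions. So $u^g$ and $u$ agree modulo $O$. Hence $g\in M^\circ$ and $u^gu\in N_E\cap L_0$.

Thus $B$ is a central extension of $\SL_2(q)$ by a group without involutions, and is generated by involutions. The Schur multiplier of $\SL_2(q)$ is trivial, so $B\simeq\SL_2(q)$. The last assertion follows from part (ii) of the Absorption Lemma.
\end{proofclaim}

Let $D\leq J$ be minimal among connected definable $L_1J$-invariant subgroups not centralised by $E$. By minimality $D=[D,L_1]$, and $D_1=[D,J]$ is centralised by $L_1$. In particular $D_1$ is central in $D$. The quotient $A=D/D_1$ is a uniquely $2$-divisible $B$-module with $[A,B]=A$. The weight spaces of the non-trivial characters of $E$ on $A$ are permuted transitively by $N_B(E)$. Let $\ell>0$ be their rank.

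The next claim is the classical Gauss sum computation in the Hecke algebra of $\SL_2(q)$.

\begin{claim}\label{c:hecke}
$\rk C_A(E)\leq2\ell$.
\end{claim}
\begin{proofclaim}
Write operators on the left, and set
\[u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad h(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\]
with $E=\{u(t)\}$. Let $e$ be the average over $E^w$. Let $\chi(t)=(-1)^{\Tr t}$, and let $e_c=q^{-1}\sum_t\chi(ct)u(t)$ be the projections on the weight spaces of $E$.

For $t\neq0$ we have $u(t)\in E^wh(t)wE^w$. Put $\tau=ewe$, $\gamma=\sum_{t\neq0}\chi(t)h(t)$ and $\nu=\sum_{t\neq0}h(t)$. Then on $eA$,
\[q\,ee_ce=1+h(c)^{-1}\gamma\tau\quad(c\neq0),\qquad q\tau^2=q\,ee_0e=1+\nu\tau.\]
As $\nu$ commutes with $\tau$, the second identity shows that $\tau$ is invertible. So is $\gamma$, because
\[\gamma\sum_{t\neq0}\chi(t)h(t)^{-1}=q-\nu\qquad\text{and}\qquad(q-\nu)(1+\nu)=q.\]

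Let $c$ generate $\bF_q^\times$ and put $A_1=ee_1A+ee_cA$, of rank at most $2\ell$. Subtracting the first identity for $1$ and for $c$ shows that $A_1$ contains $(1-h(c)^{-1})eA$. So $A_1$ is invariant under all $h(t)$. It therefore contains $ee_{c'}A$ for all $c'\neq0$, that is, $e[A,E]$. Finally $B=\gen{E,E^w}$ gives $A=[A,E]+[A,E^w]$. Hence $eA=e[A,E]=A_1$, and $C_A(E)$ is conjugate to $eA$.
\end{proofclaim}

Let $X$ be a narrow subgroup, centralised by a hyperplane $E_0<E$. Then $X$ centralises the normal closure $Q$ of $E_0$ in $M^\circ$.

\begin{claim}
$Q$ contains the preimage of $[A,E_0]$ in $D$.
\end{claim}
\begin{proofclaim}
Clearly $[D,E_0]\leq Q$. The group $D=[D,L_1]$ is the product of the $L_1$-conjugates of $[D,E_0]$. So $D_1$ is the product of the $L_1$-conjugates of $[D,E_0,J]$. These all coincide, since $L_1$ centralises $D_1$. Hence $D_1=[D,E_0,J]\leq Q$.
\end{proofclaim}

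By Claim~\ref{c:hecke}, $[A,E_0]$ has corank at most $3\ell$ in $A$. Let $V\leq L_1$ be a four-group fixing $y$. A non-trivial weight space of $V$ on $A$ has rank $2^{r-2}\ell\geq4\ell$, so it meets $[A,E_0]$ in an infinite group. The preimage of this intersection is a $V$-invariant subgroup of $Q$ on which $V$ acts non-trivially.

By the Weight Lemma, some $h\neq1$ in it is centralised by one involution of $V$ and inverted by another. By the Reality Lemma, $X\leq C_G(h)$ fixes $y$. Hence so does $P$.
\end{proof}\setcounter{claim}{0}

\subsection{Assembling the Theorem}

\begin{proof}[Proof of the Theorem]
Take the minimal counterexample of \S~\ref{s:minimal} and a maximal pair $(x,y)$. By part (iv) of the Swap Lemma, any two points of $\{x\}\cup y^E$ form a maximal pair.

Let $B=N_E^\infty$. By the Narrowness and Absorption Lemmas, $B_p$ fixes $q$ for all $p,q$ in this set. The Perfection Lemma forces $B=1$. So $N_E$ is soluble, hence nilpotent.

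The Fitting Lemma now gives a proper definable subgroup $L$ which sends $x$ to $y$ and contains a conjugate of $\Theta$ in $M$. We may choose $T$ so that $\Theta\leq L$. By the Overgroup Lemma $\Theta\neq T$, so $P\neq1$. By the Line Lemma, $P_p$ fixes $q$ for all $p,q\in\{x\}\cup y^E$. This contradicts the Perfection Lemma, applied to $P$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose $G$ has a strongly embedded subgroup. The section given by the Theorem is proper and not algebraic. It has no involutions, since otherwise it would have odd type \cite{BBC07} and $G$ would not be an $L^*$-group. This contradicts $\NTA$.

By \cite[Theorem 4.3]{BC08}, if $V$ is a four-group in a simple $L^*$-group of odd type and $2$-rank at least $3$, and $\gen{C_G^\circ(v):1\neq v\in V}$ is proper, then its normaliser is strongly embedded. The second assertion follows.
\end{proof}

\end{document}
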